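# Replayed Noise and the Two-Level-System Model of Glasses: Can a Bulk Test Be Both Necessary and Sufficient?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether a bulk measurement can establish the two-level-system (TLS) model of cold glasses. We show (a) that the $\tanh(\hbar\omega/2k_BT)$ law of resonant absorption, proposed for this purpose by Leggett and Vural, cannot do so alone, since other models obey it exactly, and (b) that one further measurement closes the gap. A sample saturated by a record of noise gives back a fraction $r$ of the absorbed energy when the same record is played again. Among absorbers with finitely many levels and arbitrary couplings, spins give exactly $r=1/3$ and all others at most $1/8$. The deficit $1-3r$ fixes the share of the non-spin absorbers to within a factor $8/5$. The value $r=1/3$, together with the tanh law at two temperatures, is necessary and sufficient for the TLS model.

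## 1. Introduction

Below about 1 K, amorphous solids of very different composition have much the same thermal and acoustic properties [1]. These are usually ascribed to independent two-level systems coupled linearly to the strain [2]. Leggett and Vural [3] questioned whether this explanation is unique, and looked for a prediction that no adjustment of the parameter distributions could alter. They chose the temperature dependence of the resonant absorption at fixed frequency,

$$Q^{-1}(\omega,T)\propto\tanh(x/2),\qquad x=\hbar\omega/k_BT, \tag{1}$$

which they contrasted with the form $1-e^{-x}$ given by a random-matrix model [4]. A violation of (1) would refute the TLS model. They also argued that agreement would be convincing evidence for it.

Other evidence has not settled the matter. Individual two-level defects can be resolved in superconducting circuits [5], but that does not tell us what share of the bulk absorption is due to such defects. Swept-bias experiments [6] probe the bulk, but are analyzed within the model. Phonon echoes have recently been shown to occur in multilevel models too [7]. We know of no bulk criterion that has been shown to imply the model.

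Here we supply one. Section 2 defines the class of models against which the TLS model is to be tested, and section 3 shows that (1) does not single it out. Section 4 gives the new test and proves it necessary and sufficient. Section 5 treats pulses of finite bandwidth and duration.

Several ingredients are borrowed. The response of two-level atoms to correlated noise pulses has long been studied in optics [8]. Eckmann and Tlusty [9] showed that a random rotation performed twice is biased toward the identity, and the value $1/3$ for a single spin follows from their distribution. The group average we need is Schur's orthogonality relation, which also governs the variance of the output of random quantum circuits [10]. What we add is that this average appears in the *mean* energy absorbed by a macroscopic sample, with positive weights. That makes a converse possible.

## 2. Definition of the competing models; some simple consequences

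We put $\hbar=k_B=1$ and $\beta=1/T$. As in ref. [3], the coupling to thermal phonons is kept only to lowest order, so a sound wave acts as a classical strain. We divide the remaining degrees of freedom into independent blocks, small compared with the wavelength, each with Hamiltonian

$$H(t)=H+\sum_a e_a(t)A^a . \tag{2}$$

Here $a$ labels the components of the strain and $A^a$ those of the stress. For a dielectric experiment, read electric field and dipole moment.

The operators $H$ and $A^a$ are *arbitrary* Hermitian matrices of finite order, and may differ from block to block. Entities which interact belong to the same block. Sums over blocks may be replaced by averages over any distribution in which $\|H\|$ and $\|A^a\|^2$ have finite means.

A quantity commuting with $H$ and every $A^a$ is unaffected by the phonons and cannot equilibrate. We count its value as part of the frozen disorder. Thus the blocks are irreducible, and their distribution does not depend on $T$.

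Let $\mathfrak g$ be the real Lie algebra generated by $H$ and the $A^a$ under the bracket $-i[X,Y]$. We use three standard facts [11].

1. A Lie algebra of Hermitian matrices is the direct sum of its center and mutually commuting compact simple algebras $\mathfrak g_i$.
2. An irreducible representation of such a sum is a tensor product of irreducible representations of the $\mathfrak g_i$, with the center acting by scalars.
3. The dimension $N_i$ of a compact simple algebra is 3 for $su(2)$ and at least 8 otherwise.

Accordingly, with $c$ labeling the center,

$$H=H_c+\sum_iH_i,\qquad A^a=A^a_c+\sum_iA^a_i , \tag{3}$$

and the block falls apart into independent subsystems, which we call *absorbers*. An absorber with $H_i=0$ takes up no energy in any experiment considered below, and we disregard it.

**The TLS model is the statement that every absorber has two levels.** Each $H_i$ and $A_i^a$ is then a linear combination of Pauli matrices, which is the general model of ref. [3], eqns. (1–6). No distribution of parameters is assumed.

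There are two other kinds of absorber. The first has $N_i=3$ and is a spin $j\ge1$, with $H_i$ and $A_i^a$ linear in its components. The second has $N_i\ge8$.

A generic $d$-level system, $d\geq3$, is of the second kind. Suppose its transition frequencies are distinct and the stress connects every pair of levels. Repeated commutation of the stress with $H$ then isolates each operator $|m\rangle\langle n|$ with $m\neq n$. These generate $su(d)$, so $N=d^2-1$.

With $\rho=e^{-\beta H}/Z$ and $0<T<\infty$, define

$$w_i=-\mathrm{Tr}\,\rho H_i . \tag{4}$$

This is the energy needed to heat absorber $i$ to infinite temperature. It is important that $w_i>0$, and we check this without using irreducibility. Put

$$f(\lambda)=\ln\mathrm{Tr}\exp[-\beta(H-H_i+\lambda H_i)].$$

Since $\mathfrak g_i$ is simple, $H_i$ is a sum of commutators of operators which commute with $H-H_i$. Hence $f'(0)=0$. Also $H_i$ is traceless and nonzero, so $f''>0$. Therefore $\beta w_i=f'(1)>0$.

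Finally, the resonant absorption, summed over components, is proportional to

$$\chi''(\omega,T)=\pi\sum_{a,m,n}(p_n-p_m)\,|A^a_{mn}|^2\,\delta(\omega-E_m+E_n), \tag{5}$$

where $E_n$ and $p_n$ are the eigenvalues of $H$ and $\rho$.

## 3. What could be wrong with the tanh test? Two impostors

It is known that the form (1) can arise without two-level systems, for example at low energies in the Sachdev–Ye spin liquid [12]. Two simpler examples bear directly on the argument of ref. [3].

The first lies within the random-matrix class considered there. As Leggett and Vural note, their result $1-e^{-x}$ depends on a simplifying choice of matrix elements. Let the smoothed many-body density of states $\nu(E)$ vanish for $E<0$ and be nondecreasing, with a finite partition function. The form $\nu\propto\exp(\mathrm{const}\sqrt E)$ of ref. [4] is an example. Choose the mean square matrix element between energies $E$ and $E+\omega$ to be

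$$\overline{|A|^2}=\frac{c(\omega)F_\omega(E)}{\nu(E)\,\nu(E+\omega)},\qquad F_\omega(E)=\sum_{k\ge0}(-1)^k\nu(E-k\omega), \tag{6}$$

with any $c(\omega)\ge0$. This is admissible, since pairing successive terms shows that $F_\omega\ge0$. Now

$$\int F_\omega(E)\,e^{-\beta E}dE=\frac{Z}{1+e^{-x}},$$

so the smoothed form of (5) is

$$\chi''=\pi c(\omega)\,\frac{1-e^{-x}}{1+e^{-x}}=\pi c(\omega)\tanh(x/2).$$

A random-matrix model can therefore obey (1) at every frequency and temperature.

The second example needs no smoothing. Take $n\ge2$ TLS with distinct nonzero splittings and nonzero transverse couplings. Keep their Hamiltonian, but in the stress operators make the Jordan–Wigner replacement

$$\sigma_k^{x,y}\ \to\ \sigma_1^z\cdots\sigma_{k-1}^z\,\sigma_k^{x,y}. \tag{7}$$

This changes only the signs of matrix elements, and does so in the same way for every $a$. The specific heat, the linear response and all golden-rule transition rates are exactly those of the original TLS.

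The $2n$ operators in (7) anticommute, however. Commutation of the stress with $H$ isolates each of them, and together with their pairwise products they span the simple algebra $so(2n+1)$. This algebra also contains $H$ and the $A^a$. The block is thus a *single* absorber with $N=n(2n+1)\ge10$, and no change of basis makes it a TLS model.

By grouping its members in this way, we can turn any continuous distribution of TLS into an impostor. No precision in the measurement of (1) would expose it. We need a measurement that is sensitive to $N$.

## 4. Replayed noise: a smoking gun?

Consider two experiments, each starting from equilibrium.

- In the first, the sample is driven for a time $t$ by a record $e_a(t')$ of Gaussian noise. Let $W_1$ be the energy absorbed.
- In the second, the record is applied, and after a delay $\tau$ *the same record* is applied again. Let $W_2$ be the net energy absorbed from the two applications.

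Both energies are averaged over records. For now the noise is white, $\langle e_a(t)e_b(t')\rangle=J\delta_{ab}\delta(t-t')$, with any $J>0$.

**Result 1.** *For every block, temperature and delay,*

$$\lim_{t\to\infty}W_1=\sum_iw_i,\qquad \lim_{t\to\infty}W_2=\sum_iw_i\left(1-\frac1{N_i}\right). \tag{8}$$

To prove this, let $U$ be the propagator for one record. The map $X\mapsto UXU^\dagger$ fixes the center of $\mathfrak g$. On each $\mathfrak g_i$ it acts as an $N_i\times N_i$ matrix $R$, orthogonal with respect to $(X,Y)=\mathrm{Tr}\,XY$. Let $S$ be the corresponding matrix for the free evolution $e^{-iH\tau}$, so that $SH_i=H_i$.

Let $\rho_i$ be the orthogonal projection of $\rho$ on $\mathfrak g_i$. The energy of absorber $i$ is initially $(H_i,\rho_i)=-w_i$. At the end of the two experiments it is, respectively,

$$(H_i,R\rho_i)\qquad\text{and}\qquad(H_i,RSR\rho_i). \tag{9}$$

We therefore need only the first two moments of $R$.

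Write $L(X)$ for the real antisymmetric matrix of $Y\mapsto-i[X,Y]$ on $\mathfrak g_i$. On $\mathfrak g_i\otimes\mathfrak g_i$ the same symbol will mean $L(X)\otimes1+1\otimes L(X)$. For white noise, both $\langle R\rangle$ and $\langle R\otimes R\rangle$ are given exactly [13] by $e^{t\mathcal L}$, where

$$\mathcal L=L(X_0)+\sum_{\alpha\ge1} L(X_\alpha)^2 . \tag{10}$$

Here $X_0=H$, and the other $X_\alpha$ are the operators $(J/2)^{1/2}A^a$. The only property of the $X$'s that we shall use is that their components in $\mathfrak g_i$ generate $\mathfrak g_i$.

In either space, let $\mathcal N$ consist of the vectors annihilated by all the $L(X)$. By antisymmetry, its orthogonal complement is invariant. If $v$ is a complex unit eigenvector of $\mathcal L$ in that complement, with eigenvalue $\lambda$, then

$$\mathrm{Re}\,\lambda=-\sum_{\alpha\ge1}\|L(X_\alpha)v\|^2 .$$

Suppose this vanishes. Then $L(X_\alpha)v=0$ for $\alpha\ge1$ and $L(X_0)v=\lambda v$, so every repeated commutator of the generators annihilates $v$. These commutators span $\mathfrak g_i$, because it is simple. Thus $v$ lies in $\mathcal N$, a contradiction. Hence $\mathrm{Re}\,\lambda<0$, and $e^{t\mathcal L}$ tends exponentially to the orthogonal projector on $\mathcal N$.

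On $\mathfrak g_i$ we have $\mathcal N=0$, since $\mathfrak g_i$ has no center. On $\mathfrak g_i\otimes\mathfrak g_i$, the elements of $\mathcal N$ are the matrices commuting with the adjoint action. For a compact simple algebra this action is irreducible even over the complex numbers, so by Schur's lemma they are multiples of the unit matrix. Consequently

$$\langle R_{kl}\rangle\to0,\qquad\langle R_{kl}R_{mn}\rangle\to\frac{\delta_{km}\delta_{ln}}{N_i}. \tag{11}$$

It follows that $\langle RSR\rangle\to S^{\mathsf T}/N_i$. The two energies (9) therefore tend to $0$ and to $(SH_i,\rho_i)/N_i=-w_i/N_i$. Subtracting the initial energy gives (8).

So a saturated sample *amplifies* a repetition of the noise which saturated it. With a fresh record, by the first relation in (11), it would exchange no energy on average.

Now sum over blocks. The limit may be taken under the average because $|W_{1,2}|\le2\|H\|$. The fraction of the absorbed energy which is returned is

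$$r\equiv\lim_{t\to\infty}\frac{W_1-W_2}{W_1}=\frac{\sum_iw_i/N_i}{\sum_iw_i}\ \le\ \frac13 . \tag{12}$$

All the weights are positive. Departures from $1/3$ in different absorbers therefore cannot cancel, however broad their distribution.

Let $\phi$ be the share of $W_1$ taken up by absorbers which are not spins, that is, by those with $N_i\ge8$. Their contribution to $r$ lies between $0$ and $\phi/8$, and the rest contribute $(1-\phi)/3$. Hence

$$1-3r\ \le\ \phi\ \le\ \tfrac85\,(1-3r). \tag{13}$$

Neither constant can be improved. Mixtures of TLS and generic three-level systems attain the upper bound, and mixtures with $d$-level systems approach the lower one as $d\to\infty$. For example, $r=0.32$ would mean that the non-spin absorbers take between 4% and 6.4% of the energy.

Both impostors are now exposed. Where TLS give $1/3$, a random-matrix block of $d$ levels gives $1/(d^2-1)$, and the block (7) gives at most $1/10$.

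The higher spins remain, since they too give $r=1/3$. It is here that the tanh law becomes decisive.

**Result 2.** *A sample obeys the TLS model if and only if both of the following hold:*

*(a) $r=1/3$ at one temperature;*

*(b) $\chi''(\omega,T)/\tanh(\omega/2T)$ is the same function of $\omega>0$ at two different temperatures.*

Necessity follows from (12) and (1). For sufficiency, (a) and the positivity of the $w_i$ imply that every absorber is a spin (for a continuous distribution, almost every one). Choose its axes so that $H_i=E_iI_z$ with $E_i>0$, and write $A_i^a=\mathbf g_i^a\cdot\mathbf I$. At least one $\mathbf g_i^a$ has a component transverse to $z$, since otherwise $\mathfrak g_i$ would be commutative.

Equation (5) now becomes

$$\chi''(\omega,T)=\sum_jc_j(\omega)\,m_j(x),\qquad c_j(\omega)=\frac\pi2\sum_{i:\,j_i=j}\ \sum_a|\mathbf g^a_{i\perp}|^2\,\delta(\omega-E_i), \tag{14}$$

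where $m_j=-\langle I_z\rangle$. The $c_j$ are independent of $T$, and every absorber contributes to one of them with positive weight.

Put $y=x/2$ and $u_k=\cos[k\pi/(2j+1)]$. The partition function of the spin factorizes as

$$Z_j=\frac{\sinh[(2j+1)y]}{\sinh y}=\prod_{k=1}^{2j}2(\cosh y-u_k).$$

Use $m_j=\frac12\,d\ln Z_j/dy$ and the symmetry of the $u_k$ under change of sign. This gives

$$\frac{m_j}{\tanh y}=\frac12\sum_{k=1}^{2j}\frac1{1-u_k^2\,\mathrm{sech}^2y}. \tag{15}$$

For $j=1/2$ the right side is constant. For every $j\ge1$ it increases strictly with $T$. Again no cancellation is possible, so (b) forces $c_j=0$ for all $j\ge1$. Every absorber has two levels, and Result 2 is proved.

This step also has a quantitative form. For $j\ge1$ the mean of the $u_k^2$ is $(2j-1)/4j\ge1/4$. By convexity, (15) then gives

$$\frac{m_j}{j\tanh y}\ge1+\frac1{2\cosh x+1}.$$

Thus, given (a), the share $\phi'$ of the zero-temperature absorption at frequency $\omega$ which is due to higher spins satisfies

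$$\phi'\le(2\cosh x+1)\left[\frac{\chi''(\omega,T)}{\chi''(\omega,0)\tanh(x/2)}-1\right]. \tag{16}$$

Neither condition in Result 2 can be dropped. A sample of spin-1 absorbers satisfies (a) alone, and the impostor (7) satisfies (b) alone.

## 5. Finite bands and finite records: can it be done?

A real source covers only a band of frequencies, and usually only one polarization. Let each driven component therefore carry independent, weak, stationary Gaussian noise with a smooth spectrum $J(\omega)$. Write $A^a(\omega)$ for the part of $A^a$ which lowers the energy by $\omega$.

We use the standard weak-noise limit, $J\to0$ at fixed $Jt$. In this limit the averaged interaction-picture evolution is generated by the secular part of the second cumulant [13]. Applied to one block, and to two copies driven by the same record, it gives an operator of the form (10). The $X_\alpha$ are now

$$\tfrac12J(\omega)^{1/2}\big[A^a(\omega)+A^a(\omega)^\dagger\big],\qquad \tfrac i2J(\omega)^{1/2}\big[A^a(\omega)-A^a(\omega)^\dagger\big]\qquad(\omega>0),$$

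together with $[J(0)/2]^{1/2}A^a(0)$. The operator $X_0$ is the second-order level shift, a linear combination of the $[A^a(\omega)^\dagger,A^a(\omega)]$.

Let $\mathfrak g^\circ$ be generated by these $X$'s, and redefine $\mathfrak g$ as the algebra generated by $\mathfrak g^\circ$ and $H$. Commutation with $H$ maps $\mathfrak g^\circ$ into itself. Hence $\mathfrak g^\circ$ contains $[\mathfrak g,\mathfrak g]$, and with it every simple factor of $\mathfrak g$. This is the property of the $X$'s used in section 4. The free evolution removed by the interaction picture only changes the delay in $S$, on which the limit does not depend.

**Equations (8), (12) and (13) therefore hold for weak noise of any spectrum**, with the redefined $\mathfrak g$. If all components are driven and $J>0$ everywhere, $\mathfrak g$ is the original algebra and Result 2 holds as stated.

For a narrower drive, $r=1/3$ proves correspondingly less. It shows that the driven parts $A^a(\omega)$, $\omega>0$, are linear in mutually commuting spins. It also shows that $H$ is linear in those spins, apart from a term commuting with all of them.

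A second difficulty is that a glass may contain very weakly coupled TLS, which no practical record will saturate. Their effect can be removed exactly.

For a TLS of splitting $E$, write the transverse part of $A^a$ as $g^a\sigma_x$, with the axis chosen separately for each $a$. Then (10) describes rotational diffusion:

$$\mathcal L=\tfrac\gamma2(\ell_x^2+\ell_y^2)+\text{terms in }\ell_z,\qquad \gamma=2J(E)\sum_a|g^a|^2 ,$$

where the $\ell$'s generate rotations. The Legendre polynomials $P_l(\cos\theta)$ are annihilated by $\ell_z$, and are eigenfunctions of $\ell_x^2+\ell_y^2$ with eigenvalue $-l(l+1)$. Therefore

$$\langle R_{zz}\rangle=e^{-\gamma t},\qquad\langle R_{zz}^2\rangle=\tfrac13+\tfrac23e^{-3\gamma t}.$$

Averaging over the delay replaces $S$ by the projector on the $z$ axis. Equation (9) then gives $W_1=w(1-e^{-\gamma t})$ and $W_2=\frac23w(1-e^{-3\gamma t})$. So for *any* distribution of TLS and *any* duration,

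$$D(t)\equiv W_2(t)-\tfrac23W_1(3t)=0 . \tag{17}$$

For an arbitrary sample, on the other hand, (8) gives

$$D(\infty)=\sum_iw_i\left(\frac13-\frac1{N_i}\right)\ge0. \tag{18}$$

Two-level systems, saturated or not, drop out of $D$. The energy absorbed at saturation by the non-spin absorbers lies between $3D(\infty)$ and $\frac{24}5D(\infty)$.

We should be clear about what a finite record cannot do. The convergence in (8) is exponential for each absorber, but its rate is not uniform. We have not bounded the contribution to $D$ of non-spin absorbers which are still far from the limit.

Some restriction of this sort applies to every test. A perturbation $V$ changes a propagator by at most $\|V\|$ times the elapsed time, so couplings much weaker than the inverse duration of an experiment are invisible to it. A real measurement examines whether the absorbers behave as independent TLS on its own time scale.

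The effect of ordinary dephasing is easily included. Suppose transverse components decay at a rate $1/T_2$, independently during the two applications. For the two copies of the Bloch vector, put $p=\langle zz'\rangle$ and $q=\langle xx'+yy'\rangle$. Then

$$\dot p=-2\gamma p+\gamma q,\qquad\dot q=2\gamma p-(\gamma+2/T_2)\,q ,$$

with $p=1$ and $q=0$ initially. For $\gamma t\gg1$ and $\gamma T_2\gg1$, the returned fraction is $p\simeq\frac13e^{-4t/3T_2}$. This correction can be calibrated by varying $t$.

We close with an estimate of the requirements. For a flat band of width $B$ (in Hz), $\gamma=g^2e_{\rm rms}^2/\hbar^2B$. Take $B=500$ MHz, $t=100$ ns and $\gamma t=5$. The drive needed is then an rms strain of about $10^{-7}$ for $g=1$ eV, or a field of about 5 kV/m for a transition dipole of 1 debye. If $T_2$ is a few microseconds, the dephasing correction is a few per cent. The whole sequence must also be short compared with the energy relaxation time, and the sample thin enough not to distort the record.

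Pulsed broadband waveguide measurements on defect ensembles at 3–5 GHz have been reported [14]. Such apparatus seems a natural place to compare the two sides of (17), preferably for a material with the universal value of $Q^{-1}$, as Leggett and Vural recommended for their own test.
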